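\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Hoch}{Hoch}
\DeclareMathOperator{\CHoch}{CHoch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\def\id{\mathrm{id}}
\def\Com{\mathrm{Com}}
\def\Ass{\mathrm{Ass}}
\def\Lie{\mathrm{Lie}}
\def\ground{\mathbf k}
\def\g{\mathfrak g}
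\def\dd{\mathfrak d}
\def\zz{\mathfrak z}
\def\GG{\mathfrak G}
\def\LL{\mathfrak L}
\def\Z{\mathbb Z}
\def\hq{/\!\!/}

\begin{document}

\title{Inner derivations and homotopy fiber sequences over an arbitrary operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chuang and Lazarev lifted the adjoint action of an L-infinity or A-infinity algebra to an L-infinity map and included it in a homotopy fiber sequence. We construct such a sequence for homotopy algebras over every dg operad in characteristic zero, and give a cyclic analogue. It relates inner derivations, the deformation complex, and outer derivations of the enveloping operad. For L-infinity and A-infinity algebras it is equivalent to the sequence of Chuang and Lazarev. In the two cyclic cases their map misses some inner derivations, and we determine all of these. In all four cases their map is, up to homotopy, the only non-zero one given by universal formulas.
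\end{abstract}

\maketitle

\section{Introduction}

Let $v$ be an element of a Lie or associative algebra $V$. The formula $x\mapsto[v,x]$ defines a derivation of $V$, and also of every algebra receiving a homomorphism from $V$. Bergman \cite{Ber} studied this property as a definition of an inner derivation. It makes sense for algebras of any kind, although inner derivations need not then be parametrized by elements. In a Jordan algebra, for example, they include the commutators $[L_a,L_b]$ of multiplication operators.

For an $L_\infty$-algebra $V$, Chuang and Lazarev \cite{CL} lifted the adjoint action to an $L_\infty$-map $\mathbf f$ into the truncated Chevalley-Eilenberg complex. They proved that
\begin{equation}\label{old}
V\xrightarrow{\ \mathbf f\ }\overline{\CE}(V,V)\longrightarrow\CE(V,V)
\end{equation}
is a homotopy fiber sequence of $L_\infty$-algebras, and they did the same for $A_\infty$-algebras and for the cyclic versions of both. A similar sequence for $E_n$-algebras was proposed by Kontsevich \cite{K3} and established by Francis \cite{Fr}. The construction of $\mathbf f$ rests on twisting by Maurer-Cartan elements. Dotsenko, Shadrin and Vallette \cite[Section 4.5]{DSV} extended twisting to operads whose Koszul dual admits a unit; see also \cite{LPS}. For such operads the analogue of (\ref{old}) follows from Voronov's derived brackets \cite{Vo} as in \cite{CL}. Under an additional Hopf hypothesis, Farr \cite{Fa} identifies its last term with a derived center. For a general operad, however, elements do not act by derivations, and there is no untruncated complex to serve as the last term.

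Our main result, Theorem \ref{main}, needs no hypothesis on the operad. For a homotopy algebra $W$ over any dg operad, and a cell resolution $A$ of $W$, it gives a homotopy fiber sequence
\begin{equation}\label{new}
\Inn(A)\longrightarrow\Def(W)\longrightarrow\Out(A).
\end{equation}
The middle term is the deformation complex of $W$. The first term is a derived form of Bergman's inner derivations. The last consists of the derivations of the enveloping operad of $A$, taken modulo inner ones in the homotopy sense. We also prove a cyclic version, for connected cyclic operads of finite type.

When twisting is available, we compare (\ref{new}) with (\ref{old}) and show that one explicit dg Lie algebra measures the difference. Theorem \ref{four} computes it in the four cases of \cite{CL}. For $L_\infty$- and $A_\infty$-algebras it is acyclic. Thus $\mathbf f$ accounts for all homotopy inner derivations, and the full Chevalley-Eilenberg and Hochschild dg Lie algebras are those of outer derivations of the enveloping operad. For cyclic $L_\infty$-algebras there is exactly one further class, and for cyclic $A_\infty$-algebras there is one in each positive even arity. The two sequences also differ for Poisson algebras; we do not classify the operads for which they agree. Finally, $\mathbf f$ is characterized in \cite{CL} by its effect on Maurer-Cartan elements. We show that, up to homotopy, it is already characterized by being non-zero and given by universal formulas.

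The rest of the introduction fixes terminology. Section 2 defines the terms of (\ref{new}) and of its cyclic version, and Section 3 proves the main theorem. Section 4 contains the comparison with twistings and the applications.

\subsection{Notation and conventions}
The ground field $\ground$ has characteristic zero. Complexes are graded by $\Z$ or by $\Z/2$, and differentials have degree one. In the second case $V[1]$ is the parity reversion of $V$. We abbreviate `dg Lie algebra' to dgla and `Maurer-Cartan' to MC. A \emph{homotopy fiber sequence} is a sequence connected by $L_\infty$-quasi-isomorphisms to a short exact sequence of dglas. We often use the fact that a complex with a complete filtration $F^0\supset F^1\supset\cdots$, where $F^0$ is the whole complex, is acyclic if some page of its spectral sequence vanishes \cite[Theorem 5.5.11]{We}.

\subsection{Recollections on operads}
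Our reference is \cite{LV}. Let $C=\ground1\oplus\overline C$ be a conilpotent dg cooperad. Thus $C$ has an exhaustive increasing filtration which starts with $\ground1$ and is compatible with the differential and the decompositions. Throughout, $P=\Omega C$ is its cobar construction. As a graded operad, $P$ is free on $E=\overline C[-1]$.

For a dg operad $O$ we have the convolution dgla
\[
\Hom_S(C,O)=\prod_n\Hom_{S_n}(C(n),O(n)),
\]
with differential $\partial$. A map $P\to O$ amounts to an MC element which vanishes on $1$, and we always denote this element by $\iota$. Let $\dd(O)$ be the convolution dgla with the twisted differential $\partial+[\iota,-]$. The \emph{deformation complex} of a $P$-algebra $W$ is $\Def(W)=\dd(\End_W)$. If $C=\Com^*$ or $\Ass^*$, a $P$-algebra structure on $W=V[1]$ is an $L_\infty$- or $A_\infty$-structure on $V$, and $\Def(W)$ is $\overline{\CE}(V,V)$ or $\overline{\Hoch}(V,V)$ respectively.

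Every augmented dg operad has a resolution of the form $\Omega C$. So does every dg operad, provided that $C$ may be curved \cite{LG}, and we allow this. In that case $\Hom_S(C,O)$ is a curved Lie algebra whose curvature takes values in $\ground\,\id$, while $\dd(O)$ is still a dgla. We call $C$ \emph{connected} if it is uncurved, $C(0)=0$, $C(1)=\ground$, and each $C(n)$ is finite-dimensional.

An element $u\in O(1)$ defines the derivation $\ad_u(p)=u\circ p-(-1)^{|u||p|}\sum_ip\circ_iu$ of $O$. It also defines $\hat u\in\dd(O)$, which sends $1$ to $u$ and $\overline C$ to zero. By the definition of the convolution bracket,
\begin{equation}\label{hat}
[\hat u,\phi]=\ad_u\circ\,\phi\qquad\text{for all }\phi\in\dd(O).
\end{equation}

\section{Enveloping operads and their derivations}

A \emph{cell algebra} is a $P$-algebra $A$ which, as a graded algebra, is free on a space $X=\bigoplus_{i\geq1}X_i$, with $dX_i$ contained in the subalgebra generated by $X_1,\ldots,X_{i-1}$. A \emph{cell resolution} of $W$ is a surjective quasi-isomorphism $\pi:A\to W$ from a cell algebra. One always exists, by the usual process of killing cycles.

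The \emph{enveloping operad} $U$ of $A$ is the dg operad whose algebras are the $P$-algebras equipped with a map from $A$ \cite{BM}. Explicitly,
\begin{equation}\label{env}
U(n)=\bigoplus_{k\geq0}P(n+k)\otimes_{S_k}X^{\otimes k},
\end{equation}
with the differential induced by those of $P$ and $A$. So $U(0)=A$, and $U$ is freely generated as a graded operad by $E$ and $X$. A derivation $\theta$ of $A$ extends uniquely to a derivation $\tilde\theta$ of $U$ which vanishes on $P$. Every derivation of $U$ vanishing on $P$ is of this form.

Let $N$ be a dg module over a dgla $\g$, and let $t:N\to\g$ be a map of dg modules such that $t(x)\cdot y$ is graded antisymmetric in $x$ and $y$. Then the cone $\g\oplus N[1]$ of $t$, with the semidirect product bracket, is a dgla. We denote it by $\g\hq N$.

\begin{defi}
For a cell algebra $A$ put
\[
\Inn(A)=\dd(U),\qquad \Out(A)=\Der(U)\hq U(1),
\]
where the map $U(1)\to\Der(U)$ is $u\mapsto\ad_u$.
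\end{defi}

A map of $P$-algebras $A\to W$ gives a map of operads $U\to\End_W$, and so a map of dglas $\ev:\Inn(A)\to\Def(W)$. An element of $\Inn(A)$ is therefore a single formula, with coefficients in $A$, which defines a cochain on every algebra under $A$. An element $\hat u$ with $\partial u=0$ is a cocycle precisely when $u$ satisfies the Leibniz rule identically. This is the link with Bergman's definition.

For a cell resolution $\pi:A\to W$, let $\End_\pi\subset\End_A\times\End_W$ be the suboperad of pairs $(f,g)$ with $\pi f=g\pi^{\otimes n}$. It receives a map from $U$. The next lemma is well known, cf. \cite{Hi,LV}. We include the proof because its last step will be used twice more.

\begin{lem}\label{basic}\
\begin{enumerate}
\item The functor $\dd$ preserves quasi-isomorphisms of operads under $P$.
\item The projections $\Def(A)\leftarrow\dd(\End_\pi)\to\Def(W)$ are quasi-isomorphisms, and they commute with the maps from $\Inn(A)$.
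\item The map $\Der(A)\to\Def(A)$, $\theta\mapsto\hat\theta$, is a quasi-isomorphism of dglas.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The filtration of $C$ induces a complete filtration of $\dd(O)$, which $[\iota,-]$ raises. The graded pieces are $\Hom_S(\operatorname{gr}_pC,O)$, and these preserve quasi-isomorphisms in characteristic zero.

(2) As a complex, $A=W\oplus K$ with $K=\ker\pi$ contractible. The map $\End_\pi(n)\to\End_W(n)$ is surjective with kernel $\Hom(A^{\otimes n},K)$. The map $\End_\pi(n)\to\End_A(n)$ is injective with cokernel $\Hom(\ker\pi^{\otimes n},W)$. Both complexes are acyclic, so (1) applies.

(3) The complex $\Def(A)/\Der(A)$ has the subcomplex $\Hom_S(\overline C,\End_A)$, with quotient $\Hom(A,A)/\Der(A)$. It is acyclic provided that the component of the differential from the quotient to the subcomplex is bijective. By (\ref{hat}), this component sends $\theta$ to $\pm\ad_\theta\circ\,\iota$, which is the failure of the Leibniz rule for the generators $E$. It is therefore injective. Since $P$ is free on $E$ and $A$ is free on $X$, we have, as graded spaces,
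\begin{equation}\label{free}
A=X\oplus A',\qquad A'=\bigoplus_nE(n)\otimes_{S_n}A^{\otimes n}.
\end{equation}
Given $\psi\in\Hom_S(E,\End_A)$, we can thus define $\theta$ recursively by $\theta|_X=0$ and
\[
\theta(e(a_1,\ldots,a_n))=\psi(e)(a_1,\ldots,a_n)+\sum_i\pm e(a_1,\ldots,\theta a_i,\ldots,a_n).
\]
This proves surjectivity.
\end{proof}

\subsection{Invariant forms}\label{forms}
Now let $C$ be connected and cyclic, so that $S_{n+1}$ acts on $C(n)$. Then $P$ is an anticyclic operad \cite{GK}. For an anticyclic operad $O$ under $P$, the $S_{n+1}$-equivariant maps $C(n)\to O(n)$ form a sub-dgla $\dd^c(O)\subset\dd(O)$, cf. \cite{K1,Wa}.

Bilinear forms will take values in a fixed one-dimensional graded space $\ell$, so that scalar products of all degrees are covered. An antisymmetric form $w$ on a $P$-algebra $B$ is \emph{invariant} if the maps
\[
P(n)\otimes B^{\otimes n+1}\to\ell,\qquad p\otimes b_1\otimes\cdots\otimes b_n\otimes b_0\mapsto w(p(b_1,\ldots,b_n),b_0)
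\]
are $S_{n+1}$-invariant. It suffices to require this for $p\in E$. Invariant forms make up a complex $\Inv(B)$. A \emph{cyclic} $P$-algebra is a finite-dimensional $P$-algebra $W$ with a non-degenerate cocycle $\omega\in\Inv(W)$ of degree zero. Then $\End_W$ is anticyclic, and we put $\Def^c(W)=\dd^c(\End_W)$. For $C=\Com^*$ and $\Ass^*$ these are the complexes $\overline{\CE}(V)$ and $\overline{\CHoch}(V,V)$ of \cite{CL}.

We need the following facts from formal symplectic geometry \cite{K1,Gi,HL}. For a complex $B$, let $Z(B)$ be the space of closed two-forms on the formal $C^*$-manifold $B$. The Poincar\'e lemma identifies it with the space of one-forms modulo exact ones:
\[
Z(B)=\prod_{n\geq1}\Hom_{S_n}(C(n)\otimes B^{\otimes n+1},\ell)\big/\Hom_{S_{n+1}}(C(n)\otimes B^{\otimes n+1},\ell).
\]
The factor $n=1$ consists of the constant two-forms, that is, of the antisymmetric bilinear forms on $B$. Vector fields $\phi\in\Hom_S(C,\End_B)$ act on $Z(B)$ by Lie derivatives $L_\phi$, compatibly with pullback along linear maps. If $w$ is constant, then by Cartan's formula $L_\phi w$ is the class of the one-form
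\begin{equation}\label{cartan}
c\otimes b_1\otimes\cdots\otimes b_n\otimes b_0\mapsto\pm w(\phi(c)(b_1,\ldots,b_n),b_0).
\end{equation}
When $B$ is a $P$-algebra we give $Z(B)$ the differential $\partial+L_\iota$, which makes it a dg module over $\Def(B)$. By (\ref{cartan}), $\Inv(B)$ is the subcomplex of constant forms annihilated by $L_\iota$.

\begin{lem}\label{trees}
For a cell algebra $A$, the inclusion $\Inv(A)\to Z(A)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
As in Lemma \ref{basic}(3), it is enough to show that $L_\iota$ maps the constant forms onto the product of the factors with $n\geq2$. In the notation of (\ref{free}), this product is dual, up to a shift, to the kernel of the projection
\[
q:A'\otimes A\to\bigoplus_nE(n)\otimes_{S_{n+1}}A^{\otimes n+1}.
\]
So we must show that $\ker q\to\Lambda^2A$ is injective. The kernel of $A'\otimes A\to\Lambda^2A$ consists of the symmetric tensors in $A'\otimes A'$. It remains to see that $q$ is injective on these tensors.

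Consider unrooted trees whose leaves are decorated by $X$ and whose inner vertices are decorated by $E$. The space $A'\otimes A'$ is spanned by such trees with a marked oriented edge between inner vertices. Exchanging the tensor factors reverses the orientation, so symmetric tensors correspond to a marked unoriented edge. The target of $q$ is spanned by trees with a marked inner vertex, and $q$ sends an unoriented edge to the sum of its two ends. For a fixed tree this map is injective, because every non-empty set of edges has a vertex lying on exactly one of them. It stays injective after tensoring with the space of decorations and taking coinvariants of the automorphism group of the tree.
\end{proof}

Let $M$ be a dg module over a dgla $\g$, and let $\omega\in M$ be a cocycle of degree zero. Then $\omega$ is an MC element of $\g\ltimes M[-1]$, and we write $\g\ltimes_\omega M$ for the twisted dgla. As a complex it is the homotopy fiber of the map $\g\to M$, $x\mapsto x\cdot\omega$. Hence this construction preserves quasi-isomorphisms. The stabilizer of $\omega$ in $\g$ is a sub-dgla of $\g\ltimes_\omega M$, and its inclusion is a quasi-isomorphism if $\g\cdot\omega=M$.

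Formula (\ref{env}) makes $U$ an anticyclic dg operad, with $S_{n+1}$ permuting the legs not occupied by $X$. It also shows that a form $w\in\Inv(A)$ satisfies the invariance condition for all $p\in U(n)$. Let $\Der^c(U)$ be the dgla of derivations which commute with the groups $S_{n+1}$. They correspond to equivariant maps $E\oplus X\to U$. They include all $\tilde\theta$, and all $\ad_u$ with $u$ in $\mathfrak u:=U(1)^{S_2}$.

A derivation $\delta\in\Der^c(U)$ acts on $A=U(0)$, and hence on bilinear forms. This action preserves $\Inv(A)$. Indeed, up to sign $(\delta\cdot w)(p(a_1,\ldots,a_n),a_0)$ is the sum of two expressions. One is $w((\delta p)(a_1,\ldots,a_n),a_0)$, and the other is obtained by applying $\delta$ to each of $a_0,\ldots,a_n$ in turn. Both are $S_{n+1}$-invariant. For $u\in\mathfrak u$ the form $w(u(-),-)$ is symmetric, so $\ad_u\cdot\,w=0$. Thus $\Inv(A)$ is a dg module over $\Der^c(U)\hq\mathfrak u$, with $\mathfrak u[1]$ acting by zero.

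\begin{defi}
Let $A$ be a cell resolution of a cyclic $P$-algebra $(W,\omega)$, and denote the pullback of $\omega$ to $A$ by the same letter. Put
\[
\Inn^c(A)=\dd^c(U),\qquad \Out^c(A,\omega)=(\Der^c(U)\hq\mathfrak u)\ltimes_\omega\Inv(A).
\]
\end{defi}

\section{Main construction}

\begin{theorem}\label{main}\
\begin{enumerate}
\item Let $C$ be any conilpotent cooperad, dg or curved. Let $W$ be an algebra over $P=\Omega C$ and let $A$ be a cell resolution of $W$. Then there is a homotopy fiber sequence
\[
\Inn(A)\xrightarrow{\ \ev\ }\Def(W)\longrightarrow\Out(A).
\]
Under the equivalence $\Def(W)\simeq\Der(A)$ of Lemma \ref{basic}, the second map is $\theta\mapsto\tilde\theta$.
\item Let $C$ be connected and cyclic. Let $(W,\omega)$ be a cyclic $P$-algebra and let $A$ be a cell resolution of $W$. Then there is a homotopy fiber sequence
\[
\Inn^c(A)\xrightarrow{\ \ev\ }\Def^c(W)\longrightarrow\Out^c(A,\omega).
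\]
\end{enumerate}
\end{theorem}

The proof replaces $\Def(W)$ by a dgla which deforms the operad $U$ and the map $P\to U$ together.

\subsection{Proof of Theorem \ref{main}: ordinary case}\label{ordinary}
The dgla $\Der(U)$ acts on $\Hom_S(C,U)$ by $[\delta,\phi]=\delta\circ\phi$. This action annihilates the curvature, if there is one, since $\delta(\id)=0$. So $\iota$ is an MC element of the semidirect product, and twisting by it gives a dgla $\GG=\Der(U)\oplus\Inn(A)$. It contains $\Inn(A)$ as a dg ideal with quotient $\Der(U)$, and
\begin{equation}\label{diff}
d\delta=[\partial,\delta]-(-1)^{|\delta|}\delta\circ\iota\qquad\text{for }\delta\in\Der(U).
\end{equation}

Let $\GG$ act on $U(1)$ through $\Der(U)$, and define
\[
t:U(1)\to\GG,\qquad t(u)=\ad_u-\hat u.
\]
By (\ref{hat}), $t(u)$ commutes with all of $\Inn(A)$, and in particular with $\iota$. Hence $dt(u)=t(\partial u)$. We also have $[\delta,t(u)]=t(\delta u)$, so $t$ is a map of dg modules. Finally, $t(u)\cdot u'=[u,u']$ is antisymmetric. We may therefore form $\LL=\GG\hq U(1)$, and we obtain a short exact sequence of dglas
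\begin{equation}\label{ses}
0\to\Inn(A)\to\LL\to\Out(A)\to0.
\end{equation}

By (\ref{diff}), $\theta\mapsto\tilde\theta$ embeds $\Der(A)$ in $\LL$ as a sub-dgla. We claim that this embedding is a quasi-isomorphism. Since $t$ is injective, the subcomplex $t(U(1))\oplus U(1)[1]$ is acyclic. It meets $\Der(A)$ in zero, and the quotient of $\LL$ by the sum of the two is
\[
\big(\Der(U)/\Der(A)\big)\oplus\Hom_S(\overline C,U).
\]
The second summand is a subcomplex. The component of the differential from the first summand to the second is $\delta\mapsto\pm\delta\circ\iota$, which is the restriction of $\delta$ to $E$. It is bijective because $U$ is free on $E\oplus X$. So the quotient is acyclic, and the claim follows.

Next we define $\rho:\LL\to\Def(A)$. On $\Inn(A)$ it is the map $\ev$ associated with the identity of $A$. On $\Der(U)$ it is $\delta\mapsto\widehat{\delta|_A}$, and on $U(1)[1]$ it is zero. Applying $\delta$ to $p(a_1,\ldots,a_n)\in U(0)$ and using the Leibniz rule, we find
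\[
\ev(\delta p)=\ad_{\delta|_A}(\ev p)\qquad\text{for }p\in U(n).
\]
Together with (\ref{hat}), this shows that $\rho$ preserves brackets on $\GG$. It commutes with the untwisted differentials and sends $\iota$ to $\iota$, so it is a dgla map on $\GG$. Since $\ad_u$ acts on $A$ as $u$, we have $\rho t=0$. Thus $\rho$ is a dgla map on all of $\LL$.

The restriction of $\rho$ to $\Der(A)$ is the quasi-isomorphism of Lemma \ref{basic}(3). By the claim, $\rho$ is then a quasi-isomorphism. We have obtained quasi-isomorphisms of dglas
\[
\LL\xrightarrow{\ \rho\ }\Def(A)\longleftarrow\dd(\End_\pi)\longrightarrow\Def(W)
\]
which commute strictly with the maps from $\Inn(A)$. In view of (\ref{ses}), this proves part (1). \qed

\subsection{Proof of Theorem \ref{main}: cyclic case}\label{cyclic}
Consider the sub-dgla
\[
\LL^c=\Der^c(U)\oplus\Inn^c(A)\oplus\mathfrak u[1]\subset\LL.
\]
It contains $\Der(A)$. Restriction to $E$ identifies $\Der^c(U)/\Der(A)$ with the space of $S_{n+1}$-equivariant maps $E(n)\to U(n)$. The argument above therefore shows that $\Der(A)\to\LL^c$ is a quasi-isomorphism, and hence so is $\rho:\LL^c\to\Def(A)$.

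Let $\LL^c$ act on $\Inv(A)$ through its quotient $\Der^c(U)\hq\mathfrak u$. This gives a short exact sequence of dglas
\[
0\to\Inn^c(A)\to\LL^c\ltimes_\omega\Inv(A)\to\Out^c(A,\omega)\to0.
\]
For $\phi\in\Inn^c(A)$ and $w\in\Inv(A)$, the one-form (\ref{cartan}) is $S_{n+1}$-invariant, so $L_{\rho(\phi)}w=0$. The linear vector field $\rho(\delta)$ acts on constant forms as $\delta$ does. Consequently the inclusion $\Inv(A)\to Z(A)$ is equivariant along $\rho$, and we have dgla maps
\begin{multline*}
\LL^c\ltimes_\omega\Inv(A)\longrightarrow\Def(A)\ltimes_\omega Z(A)\longleftarrow\dd(\End_\pi)\ltimes_\omega Z(W)\\
\longrightarrow\Def(W)\ltimes_\omega Z(W)\longleftarrow\Def^c(W).
\end{multline*}

The first is a quasi-isomorphism by Lemma \ref{trees}. The pullback $Z(W)\to Z(A)$ is a quasi-isomorphism, as one sees by filtering by $n$. So the second and third maps are quasi-isomorphisms by Lemma \ref{basic}(2). Since $\omega$ is non-degenerate on $W$, formula (\ref{cartan}) shows that $\phi\mapsto L_\phi\omega$ maps $\Def(W)$ onto $Z(W)$ with kernel $\Def^c(W)$. So the fourth map is a quasi-isomorphism too. At each stage $\Inn^c(A)$ maps into the stabilizer of $\omega$, and these maps commute with the four arrows. This proves part (2). \qed

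\section{Inner derivations and twistings}

Suppose that $C$ is connected and that $C^*$ has a \emph{unital extension}. This means that $C^*$ is the part in positive arities of a dg operad $Q$ with $Q(0)=\ground$. In the cyclic case we require $Q$ to be cyclic. Using $Q^*$ in place of $C$, we obtain a dgla
\[
\dd_+(O)=O(0)\oplus\dd(O)
\]
with differential $\partial+[\iota,-]$. It contains $\dd(O)$ as a sub-dgla, and $O(0)$ is abelian. Similarly we have $\dd^c_+(O)=O(0)\oplus\dd^c(O)$. Both functors preserve quasi-isomorphisms, because $[\iota,-]$ raises the arity. We put
\[
\Def_+(W)=\dd_+(\End_W),\qquad J(A)=\dd_+(U),
\]
and define $\Def^c_+(W)$ and $J^c(A)$ likewise. For $C=\Com^*$ and $\Ass^*$, the dglas $\Def_+(W)$ and $\Def^c_+(W)$ are the four untruncated complexes of \cite{CL}.

For $a_1,\ldots,a_r\in O(0)$ write
\[
[\ldots[[\iota,a_1],a_2],\ldots,a_r]=l_r(a_1,\ldots,a_r)+F_r(a_1,\ldots,a_r)\in O(0)\oplus\dd(O).
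\]
The maps $l_r$, together with $\partial$, are Voronov's derived brackets \cite{Vo}. They make $O(0)[-1]$ an $L_\infty$-algebra. Part (1) of the next proposition is the construction of \cite{CL}, carried out in an arbitrary operad $O$.

\begin{prop}\label{compare}\
\begin{enumerate}
\item The maps $F_r$ form an $L_\infty$-map $\mathbf F:O(0)[-1]\to\dd(O)$, natural in $O$. The cone of $F_1$ is $\dd_+(O)$.
\item The map $\Def(W)\to\Out(A)$ of Theorem \ref{main} factors through $\Def_+(W)$, and there is a homotopy fiber sequence
\[
J(A)\longrightarrow\Def_+(W)\longrightarrow\Out(A).
\]
\end{enumerate}
The same statements hold for the cyclic versions.
\end{prop}

\begin{proof}
(1) Let $R$ be a finite-dimensional nilpotent commutative dg algebra, and let $\xi\in R\otimes O(0)$ have degree zero. The gauge transform of $0\in R\otimes\dd_+(O)$ by $-\xi$ is the MC element
\[
\partial\xi+\sum_{r\geq1}\frac1{r!}l_r(\xi,\ldots,\xi)+\sum_{r\geq1}\frac1{r!}F_r(\xi,\ldots,\xi).
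\]
If $\xi$ is MC, only the last sum remains, and it is an MC element of $R\otimes\dd(O)$. This is natural in $R$, so by Yoneda's lemma the $F_r$ form an $L_\infty$-map. The statement about the cone follows from $da=\partial a+F_1(a)$. In the cyclic case all the brackets above lie in $\dd^c_+(O)$.

(2) Formula (\ref{hat}) holds in $\dd_+(U)$. Repeating Section \ref{ordinary} with $J(A)$ in place of $\Inn(A)$, we get a dgla $\LL_+\supset\LL$ which maps onto $\Out(A)$ with kernel $J(A)$. We also get an extension $\LL_+\to\Def_+(A)$ of $\rho$. It induces the identity of $A$ on the quotients by $\LL$ and $\Def(A)$, so it is a quasi-isomorphism. We pass from $A$ to $W$ through $\dd_+(\End_\pi)$.

In the cyclic case, note that the unital extension does not change $Z(B)$, since every constant one-form is exact. Thus $\Def_+(B)$ acts on $Z(B)$, and constant vector fields annihilate constant forms. Section \ref{cyclic} now applies with $\dd_+$ in place of $\dd$.
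\end{proof}

For $C=\Com^*$ or $\Ass^*$ and $O=\End_W$, the map $\mathbf F$ is the map $\mathbf f$ of \cite{CL}. For $O=U$ it is a lift of $\mathbf f$, in the sense that $\ev\circ\,\mathbf F=\mathbf f\circ\pi$. By Proposition \ref{compare}, the comparison maps $A[-1]\to\Inn(A)$ and $\Def_+(W)\to\Out(A)$ are quasi-isomorphisms if and only if $J(A)$ is acyclic.

The enveloping operad of the zero algebra is $P$. Put $\zz=\dd^c(P)=\Inn^c(0)=J^c(0)$. The maps $0\to A\to0$ give decompositions
\[
\Inn^c(A)=\zz\ltimes\overline{\Inn}{}^c(A),\qquad J^c(A)=\zz\ltimes\overline J{}^c(A),
\]
and by naturality $\mathbf F$ takes values in the ideal $\overline{\Inn}{}^c(A)$.

\begin{theorem}\label{four}
Let $V$ be an $L_\infty$- or $A_\infty$-algebra and let $A$ be a cell resolution of $W=V[1]$.
\begin{enumerate}
\item The dgla $J(A)$ is acyclic. Consequently $\Inn(A)$ is $L_\infty$-quasi-isomorphic to $V$, and $\Out(A)$ is quasi-isomorphic to the dgla $\CE(V,V)$ or $\Hoch(V,V)$ respectively. The sequence (\ref{new}) is equivalent to (\ref{old}) or to its Hochschild version.
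\item Let $V$ be cyclic. Then $\overline J{}^c(A)$ is acyclic. Consequently $\overline{\Inn}{}^c(A)$ is $L_\infty$-quasi-isomorphic to $V$, and the homotopy fiber of $\Def^c_+(W)\to\Out^c(A,\omega)$ is $\zz$. Moreover:
\begin{enumerate}
\item in the $L_\infty$-case, $H(\zz)$ is one-dimensional, and its generator corresponds to the operation $[x_1,x_2]$;
\item in the $A_\infty$-case, $H(\zz)$ is a product of one-dimensional spaces indexed by $j\geq1$, whose generators correspond to the operations $x_1x_2\cdots x_{2j}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{rem}
Part (2) recovers the cyclic sequences of \cite{CL}. Indeed, the homotopy fiber of $\Def^c(W)\to\Def^c_+(W)$ is that of $\Inn^c(A)\to J^c(A)\simeq\zz$, which is $\overline{\Inn}{}^c(A)\simeq V$. The additional classes can act non-trivially. For $V=\mathfrak{sl}_2$ the class in (a) gives the Cartan three-cocycle. For $V=\ground$ the classes in (b) give the generators of $HC^{2j}(\ground)$, which are tangent to Kontsevich's family of one-dimensional cyclic $A_\infty$-algebras \cite{K2}. These classes are non-zero in the untruncated complexes, so they do not come from $\mathbf f$.
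\end{rem}

For $A=0$, part (1) is Markl's computation of the `soul' of these cohomology theories \cite{Ma}. In the Lie case the complex below is also closely related to the one used by Lazarev and Markl \cite{LM} to adjoin an isolated base point.

Both proofs begin with the same reduction. Let $P\to P'$ be the quasi-isomorphism to the shifted Lie or associative operad. Replacing $P$ by $P'$ in (\ref{env}) gives the enveloping operad $U'$ of $B[1]$, where $B$ is a dgla or a non-unital dg algebra. The map $U\to U'$ is a quasi-isomorphism. To see this, grade (\ref{env}) by the numbers $(k_1,k_2,\ldots)$ of factors from $X_1,X_2,\ldots$, and compare two such sequences at the last place where they differ. This is a well-ordering. The part of the differential coming from $dX$ lowers it strictly, and on the graded pieces the map is induced by $P\to P'$. So we may compute $J$ and $J^c$ using $U'$.

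\subsection{Proof of Theorem \ref{four}: $L_\infty$-algebra case}
Let $L$ be the free product of $B$ with the free Lie algebra on a generator $\alpha$ of degree one. Up to a shift, the arity $n$ part of $\dd_+(U')$ is the part of $L$ of degree $n$ in $\alpha$. The Chevalley-Eilenberg differential becomes $D=[\alpha,-]+D'$, where $D'$ is the derivation with $D'\alpha=-\frac12[\alpha,\alpha]$ and $D'B=0$. Thus $\dd_+(U')$ is the completion of $L$ in $\alpha$, with differential $d_B+D$.

By the Poincar\'e-Birkhoff-Witt theorem, $L$ is a direct summand of the augmentation ideal of its enveloping algebra $\mathcal U(L)=\mathcal U(B)*\ground[\alpha]$. The splitting respects all derivations of $L$ and the degree in $\alpha$. So it suffices to show that the completion of this ideal is acyclic. Filter it by the degree in $\alpha$, and let $I$ be the augmentation ideal of $\mathcal U(B)$. The first page has a basis of words
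\[
\alpha^n\quad(n\geq1),\qquad\alpha^{n_0}u_1\alpha^{n_1}\cdots u_p\alpha^{n_p}\quad(p\geq1).
\]
Here the $u_i$ run over a basis of $H(I)$, the exponents $n_0,n_p$ are non-negative, and the other exponents are positive. The differential is given by $D\alpha=\alpha^2$ and $Du=[\alpha,u]$.

Words of the first kind span an acyclic complex, since $D\alpha^n$ is $\alpha^{n+1}$ for odd $n$ and zero for even $n$. For fixed $u_1,\ldots,u_p$, words of the second kind span a tensor product of $p+1$ complexes, one for each exponent. In the first factor $\alpha^{n_0}$ is sent to $D\alpha^{n_0}+(-1)^{n_0}\alpha^{n_0+1}$. This is $\alpha^{n_0+1}$ for even $n_0$ and zero for odd $n_0$, so the first factor is acyclic. Hence the second page vanishes, which proves (1).

For (2), let $\lambda(L)=(S^2L)_L$ be the target of the universal invariant symmetric form $\langle\,,\rangle$ on $L$. A cyclic element $\phi$ of arity $n$ corresponds to its Hamiltonian $h=\frac1{n+1}\langle\phi,\alpha\rangle$. This identifies $\dd^c_+(U')$ with the completed part of $\lambda(L)$ of positive degree in $\alpha$. Cyclicity gives $D'h=(-1)^{|\phi|}\langle\phi,D'\alpha\rangle$. It follows that $\langle D'\phi,\alpha\rangle=nD'h$ and $\langle[\alpha,\phi],\alpha\rangle=2D'h$. So the Hamiltonian of $D\phi$ is $D'h$, and the differential is $d_B+D'$.

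Now $\lambda(L)$ is a natural direct summand of $\mathcal U(L)/[\mathcal U(L),\mathcal U(L)]\cong\bigoplus_p(S^pL)_L$. In positive degree in $\alpha$, the part of this commutator quotient annihilated by $B\to0$ is
\[
\bigoplus_{p\geq1}\big((I\otimes\alpha\ground[\alpha])^{\otimes p}\big)_{\Z/p}.
\]
On the first page $I$ is replaced by $H(I)$. Since $(\alpha\ground[\alpha],D')$ is acyclic, the second page vanishes. Hence $\overline J{}^c(A)$ is acyclic.

If $B=0$, then $L$ has the basis $\alpha$, $[\alpha,\alpha]$. These correspond to the identity operation, which is not cyclic, and the bracket, which is. This gives (a). \qed

\subsection{Proof of Theorem \ref{four}: $A_\infty$-algebra case}
Put $B_+=\ground\oplus B$, and let $M^n\cong B_+^{\otimes n+1}\otimes\ground[S_n]$ be the span of the words
\[
b_0x_{\sigma(1)}b_1\cdots x_{\sigma(n)}b_n,\qquad b_i\in B_+,\ \sigma\in S_n.
\]
Up to a shift, the arity $n$ part of $\dd_+(U')$ is $M^n$, except that the empty word $1\in M^0$ is omitted. Up to sign, $[\iota,-]$ is the Hochschild differential
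\[
w\mapsto x_1w(x_2,\ldots,x_{n+1})+\sum_{i=1}^n(-1)^iw(\ldots,x_ix_{i+1},\ldots)+(-1)^{n+1}w(x_1,\ldots,x_n)x_{n+1}.
\]
The first page of the arity filtration is the same complex built from $H(B)$. We may therefore assume that $d_B=0$, and let each $b_i$ be either $1$ or a member of a fixed basis of $B$.

The words $x_1\cdots x_n$ with $n\geq1$ span an acyclic subcomplex, since $\sum_{i=0}^{n+1}(-1)^i$ is $1$ for odd $n$ and $0$ for even $n$. Call a non-empty word in $p\geq0$ variables \emph{reduced} if it does not begin with $x_1$, does not end with $x_p$, and has no subword $x_ix_{i+1}$. Given a word other than $x_1\cdots x_n$, remove its longest initial segment $x_1x_2\cdots$ and its longest final segment $\cdots x_{n-1}x_n$. Then collapse each maximal run $x_ix_{i+1}\cdots x_j$ to one variable and renumber. The result is a reduced word. The original word is recovered from it, from the lengths $n_0,n_{p+1}\geq0$ of the two segments, and from the lengths $n_1,\ldots,n_p\geq1$ of the runs. All such lengths occur.

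The words with a given reduction span a tensor product of $p+2$ complexes, one for each length. In the first factor the differential raises $n_0$ by one, with coefficient $\sum_{i=0}^{n_0}(-1)^i$. This is $1$ for even $n_0$ and $0$ for odd $n_0$, so the first factor is acyclic. This proves (1).

For (2), regard a word $w\in M^n$ as the cyclic word $x_0w$. Then $M$ is a cocyclic module, whose codegeneracies set a variable equal to $1$. The complex $\dd^c_+(U')$ is its Connes complex with the empty word omitted, cf. \cite{Wa}. The augmentation of $B_+$ splits $M$ as a sum $M_0\oplus\overline M$ of cocyclic modules, where $M_0$ corresponds to $B=0$. We have just shown that $\overline M$ has zero Hochschild cohomology. By Connes' exact sequence and induction on $n$, its cyclic cohomology vanishes as well. This is the second page for $\overline J{}^c(A)$, which is therefore acyclic.

The words $x_1\cdots x_n$ with $n\geq0$ span a constant cocyclic submodule $\ground\subset M_0$. By the computation above, its inclusion is an isomorphism on Hochschild cohomology, and hence on cyclic cohomology. The cyclic cohomology of $\ground$ is one-dimensional for each even $n$ and zero for odd $n$. Omitting $n=0$ gives (b). \qed

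\begin{example}
Other operads behave differently.
\begin{enumerate}
\item For $C_\infty$-algebras we have $C=\Lie^*$, and the same reduction leads to a commutative algebra $B$. Up to a shift, $U'(n)=B_+$ for all $n\geq1$. The free Lie algebra on one odd generator lives in weights one and two, so $\dd(U')$ consists of two copies of $B_+$. The differential between them sends $bx$ to $(bx)y+x(by)-b(xy)=bxy$, and is bijective. Thus $\Inn(A)$ is acyclic, and Theorem \ref{main} identifies the Harrison dgla $\Def(W)$ with $\Out(A)$.
\item For homotopy Poisson algebras twisting is available, but $J(A)$ is never acyclic. Indeed, it has $J(0)\simeq\dd(P')$ as a direct summand, where $P'$ is the shifted Poisson operad. In arity two the coboundaries are the multiples of $\iota$. The product part and the bracket part of $\iota$ are cocycles separately, because the relations are homogeneous in each operation. Willwacher \cite{Wi} describes complexes of this kind in terms of graph cohomology.
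\end{enumerate}
\end{example}

\subsection{Deformations and uniqueness}
Let $R$ be a finite-dimensional nilpotent commutative dg algebra. An MC element of $R\otimes\Inn(A)$ deforms all algebras under $A$ at once. Call a deformation of $W$ \emph{inner} if it is gauge equivalent to one obtained in this way.

\begin{cor}
Over any operad $P=\Omega C$, a deformation of $W$ is inner if and only if its image in $R\otimes\Out(A)$ is gauge trivial. A deformation of an $L_\infty$- or $A_\infty$-algebra is inner if and only if it is equivalent to a twisting by an MC element.
\end{cor}

\begin{proof}
By Section \ref{ordinary}, a deformation is represented by an MC element of $R\otimes\LL$. Gauge transformations lift along the surjection in (\ref{ses}). So the image of this element is gauge trivial exactly when the element can be moved into $R\otimes\Inn(A)$. The second statement follows from Theorem \ref{four}(1), since $L_\infty$-quasi-isomorphisms induce bijections on equivalence classes of MC elements.
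\end{proof}

Now consider any of the four cases of Theorem \ref{four}. A \emph{universal} $L_\infty$-map from $V$ to its truncated complex is one whose components $f_r(w_1,\ldots,w_r)(x_1,\ldots,x_n)$, for $r,n\geq1$, are given by elements of $P(r+n)$ which satisfy the required identities in $P$ itself. Homotopies between such maps are understood to be universal too.

\begin{cor}
In each of the four cases there are exactly two homotopy classes of universal $L_\infty$-maps. They are the class of zero and the class of $\mathbf f$.
\end{cor}

\begin{proof}
Let $O(n)=\prod_{r\geq0}P(n+r)_{S_r}$ be the complete operad obtained from $P$ by freely adjoining an MC element $\xi$ in arity zero. Filter it by the degree $r$ in $\xi$. Let $\mathfrak n$ be the part of $\dd(O)$, or of $\dd^c(O)$ in the cyclic cases, with $r\geq1$. Evaluation on $\xi$ identifies universal $L_\infty$-maps and their homotopies with MC elements of $\mathfrak n$ and their homotopies.

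The map $\mathbf F:O(0)[-1]\to\mathfrak n$ preserves the filtrations and sends $\xi$ to $\mathbf f$. On the associated graded we have $d\xi=0$. Its linear term there is, in each degree $r$, a direct summand of the map $F_1$ for the free algebra on one cocycle. By Theorem \ref{four} it is a quasi-isomorphism.

A filtered $L_\infty$-map of complete $L_\infty$-algebras which is a quasi-isomorphism on the graded pieces induces a bijection on homotopy classes of MC elements \cite{DR}. (In the $\Z/2$-graded case, apply this to the two-periodic complexes.) We use this first for $\mathbf F$ and then for the map induced by $P\to P'$. We are left with the free Lie algebra on an element $\alpha$ of degree one, or with $\alpha\ground[[\alpha]]$, where $d\alpha=-\frac12[\alpha,\alpha]$.

An odd element has the form $\alpha g(\alpha^2)$, with $g$ constant in the Lie case. The MC equation reads $g^2=g$, so its solutions are $0$ and $\alpha$. They are not gauge equivalent, because even elements have degree at least two in $\alpha$.
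\end{proof}

\end{document}
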